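\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\DeclareMathOperator{\had}{had}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CFI}{CFI}
\DeclareMathOperator{\twCFI}{CFI^{\mathsf{x}}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\spasm}{spasm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\df}{def}

\title{A Linear Bound for the Homomorphism-Distinguishing Closure\\of Graphs of Bounded Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

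\begin{document}

\maketitle

\begin{abstract}
The \emph{homomorphism-distinguishing closure} of a graph class $\CF$ consists of the graphs whose homomorphism counts are determined by the counts from $\CF$. Neuen showed that taking the closure does not increase tree-width. Very recently, Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young used the graph minor structure theorem to show that it increases the Hadwiger number at most polynomially, which settled the weak Roberson conjecture.

We prove that taking the closure increases the Hadwiger number by at most an absolute constant factor. This is optimal up to the value of the constant. The proof does not use the structure theorem, and its first step is already a one-page proof of the weak Roberson conjecture.

As an application, we show that Hadwiger number $\Theta(\sqrt m)$ is necessary and sufficient to tell apart all graphs with $m$ edges by homomorphism counts. We also show that every lift of $K_d$ has a clique minor of order $\Omega(d)$, which answers a question of Drier and Linial from 2006.
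\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz \cite{Lovasz}, the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ determine a graph $G$ up to isomorphism. Restricting $F$ to a class $\CF$ gives a relaxation of isomorphism: we write $G\equiv_\CF H$ if $\hom(F,G)=\hom(F,H)$ for every $F\in\CF$. Graphs of bounded tree-width yield Weisfeiler--Leman equivalence in this way \cite{Dvorak}, and planar graphs yield quantum isomorphism \cite{MR}.

To compare such relations, Roberson \cite{Roberson} introduced the \emph{homomorphism-distinguishing closure}
\[
 \cl(\CF)\coloneqq\{F\mid \hom(F,G)=\hom(F,H)\text{ whenever }G\equiv_\CF H\}.
\]
The class $\CF$ is \emph{homomorphism-distinguishing closed} if $\cl(\CF)=\CF$. His strong conjecture states that this holds whenever $\CF$ is closed under minors and disjoint unions. His weak conjecture states that $\equiv_\CF$ differs from isomorphism whenever $\CF$ excludes a minor.

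Neuen \cite{Neuen} proved the strong conjecture for the graphs of tree-width at most $k$. Equivalently, taking the closure never increases the maximum tree-width of a class. This says nothing about classes of unbounded tree-width. The parameter that is bounded on \emph{every} proper minor-closed class is the \emph{Hadwiger number} $\had(F)$, the largest $t$ such that $K_t$ is a minor of $F$. Let $\CM_k$ be the class of graphs of Hadwiger number at most $k$.

Neuen and Seppelt \cite{NS} proved that $\CM_4$ and several other classes are homomorphism-distinguishing closed, and they proved the weak conjecture for vortex-free classes. Kristj\'ansson \cite{KCounter} refuted the strong conjecture. Finally, Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young \cite{KMNRSY} proved the weak conjecture, using the graph minor structure theorem and combinatorial group theory. Their proof gives $\cl(\CM_k)\subseteq\CM_{k^{O(1)}}$ \cite[Corollary~1.4]{KMNRSY}, which is the best bound known to us. We replace the polynomial by a linear function.

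\begin{theorem}\label{thm:main}
There is a constant $C$ such that $\cl(\CM_k)\subseteq\CM_{Ck}$ for all $k\ge1$. That is, for every graph $F$ with $\had(F)>Ck$ there are graphs $G\equiv_{\CM_k}H$ with $\hom(F,G)\ne\hom(F,H)$.
\end{theorem}

Since $\CM_k\subseteq\cl(\CM_k)$, only the constant can be improved. We do not decide whether $C=1$ is possible, that is, whether $\CM_k$ is itself homomorphism-distinguishing closed. This remains open for $k\ge5$. Our proof goes through Roberson's oddomorphisms, and on that route some loss is unavoidable: a graph with an oddomorphism to $K_t$ need not have a $K_t$ minor \cite{KOddo,Certik}.

The proof has two steps. The first applies Rado's theorem on independent transversals to a minimal oddomorphism onto a bipartite graph. It gives a second bound, with a small constant. Let $\nabla(F)$ be the maximum of $|E(F')|/|V(F')|$ over all non-empty minors $F'$ of $F$.

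\begin{theorem}\label{thm:density}
Let $\CF$ be a graph class such that $\nabla(F)\le d$ for all $F\in\CF$. Then $\nabla(G)\le4d$ for all $G\in\cl(\CF)$.
\end{theorem}

Together with the Kostochka--Thomason theorem, this already implies the weak conjecture, with the bound $O(k\sqrt{\log k})$. Density alone cannot remove the factor $\sqrt{\log k}$. The second step removes it by finding linear clique minors in graphs with many disjoint dominating sets.

\begin{theorem}\label{thm:domatic}
Every graph with $d$ pairwise disjoint dominating sets has Hadwiger number $\Omega(d)$. In particular, this holds for every lift (covering graph) of $K_d$.
\end{theorem}

Drier and Linial \cite{DL} proved the bound $\Omega(d/\sqrt{\log d})$ for lifts of $K_d$ and asked whether their Hadwiger number can be $o(d)$; see also \cite{Fox,BCMS}. Theorem~\ref{thm:domatic} shows that it cannot.

\medskip

As an application of Theorem~\ref{thm:main}, we obtain a tight quantitative form of Lov\'asz's theorem. Let $\kappa(m)$ be the least $k\ge1$ such that any two graphs $G\equiv_{\CM_k}H$ with at most $m$ edges are isomorphic.

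\begin{theorem}\label{thm:edges}
$\kappa(m)=\Theta(\sqrt m)$.
\end{theorem}

We also determine, up to a constant factor, the least $k$ for which a given subgraph count is invariant under $\equiv_{\CM_k}$ (Theorem~\ref{thm:sub}). This parallels the classification for tree-width in \cite{Neuen}.

\section{Preliminaries}

Graphs are finite, simple and undirected. We write $N_G(v)$ for the neighborhood of $v$, $G[X]$ for the subgraph induced by $X$, and $G\setminus X$ for the graph obtained by deleting $X$. A set $X$ is \emph{dominating} if every vertex outside $X$ has a neighbor in $X$. A graph $H$ is a \emph{minor} of $G$ if its vertices can be represented by disjoint connected subsets of $V(G)$ so that adjacent vertices are represented by sets joined by an edge. The \emph{fibers} of a homomorphism $\varphi$ are the sets $\varphi^{-1}(v)$.

We use two classical results. The first is Rado's theorem for graphic matroids.

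\begin{theorem}[Rado \cite{Rado}]\label{thm:rado}
Let $(E_w)_{w\in W}$ be a finite family of sets of edges on a common finite vertex set. One can choose distinct edges $e_w\in E_w$, $w\in W$, that form a forest if and only if, for every $X\subseteq W$, the set $\bigcup_{w\in X}E_w$ contains a forest with $|X|$ edges.
\end{theorem}

\begin{theorem}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason}]\label{thm:kt}
Every graph without a $K_t$ minor has average degree $O(t\sqrt{\log t})$.
\end{theorem}

\section{Homomorphism Indistinguishability and Oddomorphisms}

We first collect the tools that we need from \cite{Roberson}.

\begin{definition}[Roberson \cite{Roberson}]
Let $\varphi$ be a homomorphism from $F$ to $G$. A vertex $u$ of $F$ is \emph{odd} (respectively \emph{even}) if it has an odd (respectively even) number of neighbors in $\varphi^{-1}(v)$ for each $v\in N_G(\varphi(u))$. We call $\varphi$ an \emph{oddomorphism} if each vertex of $F$ is odd or even and each fiber contains an odd number of odd vertices. We call $\varphi$ a \emph{weak oddomorphism} if it restricts to an oddomorphism from some subgraph of $F$ to $G$.
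\end{definition}

The identity map is an oddomorphism. Oddomorphisms describe which graphs distinguish the following pair, which goes back to \cite{CFI}. Let $G$ be connected and fix $u_0\in V(G)$. The vertices of $\CFI(G)$ are the pairs $(v,D)$ where $D$ is an even-sized set of edges at $v$. Vertices $(v,D)$ and $(v',D')$ are adjacent if $vv'$ is an edge of $G$ that lies in both or neither of $D,D'$. The graph $\twCFI(G)$ is defined in the same way, except that odd-sized sets are used at $u_0$.

\begin{theorem}[{\cite[Theorem~3.13]{Roberson}}]\label{thm:cfi}
For connected $G$ and any $F$ we have $\hom(F,\CFI(G))\ge\hom(F,\twCFI(G))$. The inequality is strict exactly if $F$ has a weak oddomorphism to $G$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~5.6]{Roberson}}]\label{la:minors}
If $F$ has a weak oddomorphism to $G$ and $G'$ is a minor of $G$, then some minor of $F$ has an oddomorphism to $G'$.
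\end{lemma}

The following standard consequence turns statements about oddomorphisms into statements about the closure.

\begin{lemma}\label{la:closure}
Let $G\in\cl(\CF)$, and let $G'$ be a connected minor of $G$ with at least one edge. Then some minor of a graph in $\CF$ has an oddomorphism to $G'$.
\end{lemma}

\begin{proof}
Let $G_0$ be a component of $G$ that has $G'$ as a minor. Let $H_0$ and $H_1$ be the disjoint unions of $K_{|V(G)|}$ with $\CFI(G_0)$ and with $\twCFI(G_0)$, respectively. By Theorem~\ref{thm:cfi}, each component $D$ of $G$ satisfies $\hom(D,H_0)\ge\hom(D,H_1)>0$, and the first inequality is strict for $D=G_0$. Multiplying over the components gives $\hom(G,H_0)>\hom(G,H_1)$.

Since $G\in\cl(\CF)$, some $F\in\CF$ has $\hom(F,H_0)\ne\hom(F,H_1)$, and so does one of its components. This component has a weak oddomorphism to $G_0$ by Theorem~\ref{thm:cfi}. Now apply Lemma~\ref{la:minors}.
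\end{proof}

\section{Graphs of Bounded Hadwiger Number}

This section proves Theorems~\ref{thm:main}, \ref{thm:density} and~\ref{thm:domatic}.

\subsection{Dense Minors}

Odd vertices have many neighbors, but they may be vastly outnumbered by even vertices of small degree. We get rid of the even vertices on one side of a bipartite graph by using each of them to join two vertices on the other side.

Merging vertices of a fiber while counting edges modulo $2$ is an operation from \cite{Roberson}; see also \cite[Lemma~4.2]{KMNRSY}. We recall the use of matroids to select simultaneous contractions from an informal argument on the contractibility of bipartite graphs in the sense of \cite{KPR}. We cannot give a reference for that argument, and we do not claim the idea as new.

\begin{lemma}\label{la:rado}
Let $G$ be a connected bipartite graph with at least one edge, and suppose $F$ has an oddomorphism to $G$. Then $F$ has a bipartite minor $H$ with sides $P,Q$ and a homomorphism $\psi$ from $H$ to $G$ such that
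\begin{enumerate}
\item $|Q|\ge|P|\ge1$,
\item $\psi$ maps $P$ and $Q$ into different sides of $G$, and
\item every $q\in Q$ has exactly one neighbor in $\psi^{-1}(a)$ for each $a\in N_G(\psi(q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $F$ by a minor, we may assume that no minor of $F$ with fewer vertices has an oddomorphism to $G$. Let $\varphi$ be an oddomorphism from $F$ to $G$. Let $V_1,V_2$ be the preimages of the two sides of $G$, where $|V_1|\le|V_2|$. Let $W$ be the set of even vertices in $V_2$. For $w\in W$, let $E_w$ be the set of pairs of distinct neighbors of $w$ that lie in a common fiber. We view these pairs as edges on the vertex set $V_1$.

We claim that $(E_w)_{w\in W}$ satisfies the condition of Theorem~\ref{thm:rado}. Otherwise, let $X\subseteq W$ be an inclusion-minimal set violating it, and let $w_0\in X$. By minimality and Theorem~\ref{thm:rado}, there are distinct edges $e_w\in E_w$, $w\in X\setminus\{w_0\}$, forming a forest. As $X$ violates the condition, this forest is a maximal forest of the graph $(V_1,\bigcup_{w\in X}E_w)$. So the two have the same components. Let $\pi$ be the partition of $V_1$ into these components. Each $D\in\pi$ lies in a single fiber. The neighbors of any $w\in X$ in one fiber are even in number and lie in a single class of $\pi$. Hence
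\begin{equation}\label{eq:even}
 |N_F(w)\cap D|\text{ is even for all }w\in X\text{ and }D\in\pi.
\end{equation}

Define a graph $F'$ on $\pi\cup(V_2\setminus X)$ by joining $D\in\pi$ to $y\in V_2\setminus X$ if $|N_F(y)\cap D|$ is odd. It is a minor of $F$, because the sets $D\cup\{w\in X\setminus\{w_0\}\mid e_w\subseteq D\}$ are disjoint and connected in $F$. The map $\varphi$ induces a homomorphism from $F'$ to $G$, and we check that this is an oddomorphism.

For $y\in V_2\setminus X$, the number of neighbors in each fiber keeps its parity. Next let $D\in\pi$ with $D\subseteq\varphi^{-1}(a)$, and let $b\in N_G(a)$. Modulo $2$, the number of neighbors of $D$ in the fiber of $b$ equals the number of edges of $F$ between $D$ and $\varphi^{-1}(b)\setminus X$. By \eqref{eq:even}, it also equals the number of edges between $D$ and $\varphi^{-1}(b)$, and hence the number of odd vertices in $D$. So $D$ is odd if it contains an odd number of odd vertices, and even otherwise. Since $X$ contains only even vertices, each fiber of $F'$ has an odd number of odd vertices. But $F'$ has fewer vertices than $F$. This contradiction proves the claim.

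Theorem~\ref{thm:rado} now gives distinct edges $e_w\in E_w$, $w\in W$, that form a forest on $V_1$. Let $P$ be the set of its components, and let $Q\coloneqq V_2\setminus W$. Then
\[
 1\le|P|=|V_1|-|W|\le|V_2|-|W|=|Q|.
\]
Contract each component, together with the vertices $w$ whose edges $e_w$ it contains, to a single vertex. Each component lies in one fiber, so $\varphi$ induces a map $\psi$ on $P\cup Q$. Every $q\in Q$ is odd, so it has a neighbor in $\psi^{-1}(a)$ for each $a\in N_G(\psi(q))$. Keep one such edge for each $q$ and $a$, and delete all other edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $G\in\cl(\CF)$ with $\delta\coloneqq\nabla(G)>0$. A densest minor of $G$ has a spanning bipartite subgraph with at least half of its edges. This subgraph contains a connected subgraph $G'$ of minimum degree at least $\delta/2$. By Lemmas~\ref{la:closure} and~\ref{la:rado}, some graph in $\CF$ has a minor with at least $|Q|\delta/2$ edges and at most $2|Q|$ vertices, where $|Q|\ge1$. So $d\ge\delta/4$.
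\end{proof}

\subsection{Clique Minors}

For $G=K_{s,s}$, Lemma~\ref{la:rado} yields a graph of the following kind.

\begin{definition}
An \emph{$s$-system} is a bipartite graph $H$ with sides $P(H)$ and $Q(H)$, together with a coloring of $P(H)$ by $s$ colors, such that each vertex of $Q(H)$ has at most one neighbor of each color. Its \emph{defect} $\df(H)$ is the least integer $\ell\ge0$ such that every vertex of $Q(H)$ has degree at least $s-\ell$.
\end{definition}

Our goal is the following statement.

\begin{theorem}\label{thm:system}
Let $s$ be sufficiently large. Every $s$-system $H$ with $\df(H)=0$ and $|Q(H)|\ge|P(H)|\ge1$ satisfies $\had(H)\ge\lfloor s/7500\rfloor$.
\end{theorem}

Throughout this subsection, $s$ exceeds a suitable absolute constant, and
\[
 x\coloneqq\lfloor s/300\rfloor,\qquad h\coloneqq\lfloor x/25\rfloor=\lfloor s/7500\rfloor,\qquad\gamma\coloneqq s^{-0.01},\qquad R\coloneqq s^{0.02}.
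\]
Note that
\begin{equation}\label{eq:growth}
 (1+\gamma)^{R/5}>s.
\end{equation}
The clique minor will be found inside an almost complete bipartite minor.

\begin{lemma}\label{la:almost}
Consider a bipartite graph with sides $X,Y$ of size $x$, in which each vertex of $Y$ has at most $x^{0.9}$ non-neighbors in $X$. This graph has a $K_h$ minor.
\end{lemma}

\begin{proof}
Let $X_0$ be the set of vertices of $X$ with at most $2x^{0.9}$ non-neighbors in $Y$. Then $|X_0|\ge x/2$. We construct $h$ disjoint stars, each with its center in $X_0$ and at most $11$ leaves, such that each star contains a neighbor of every vertex of $X_0$. Contracting the stars gives $K_h$.

Suppose fewer than $h$ stars have been constructed, and pick an unused $z\in X_0$. It has at least $x-2x^{0.9}-11h\ge x/2$ unused neighbors. Choose $11$ of them independently and uniformly at random. A fixed vertex of $X_0$ is adjacent to none of them with probability at most $(4x^{-0.1})^{11}<1/x$. So some choice gives the next star.
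\end{proof}

Subgraphs of an $s$-system are $s$-systems. We measure their size by the \emph{value}
\[
 \val(H)\coloneqq|Q(H)|-\tfrac12|P(H)|.
\]
A set $S\subseteq P(H)$ is a \emph{cutset} if each component of $H\setminus S$ has at most $x$ vertices in $Q(H)$. We call these components \emph{clusters}. If a cluster has $m$ vertices in $Q(H)$ and more than $2m$ in $P(H)$, then deleting it neither decreases the value nor increases the defect. We say that $(H,S)$ is \emph{tidy} if there is no such cluster.

The main technical step is that, in the absence of a $K_h$ minor, a cutset can be shrunk at little cost. We select a small fraction of the colors and join up their vertices in $S$ by short paths through the other colors, in the spirit of Duchet and Meyniel \cite{DM}. The vertices of $P(H)$ involved in this process form a much smaller set $S'$. After some cleaning by ball growing \cite{Awerbuch}, either $S'$ is a cutset or Lemma~\ref{la:almost} applies.

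\begin{lemma}\label{la:shrink}
Let $H$ be an $s$-system with no $K_h$ minor and $\df(H)\le s^{0.85}$, and let $S$ be a cutset of $H$. Then $H$ has a subgraph $H'$ with a cutset $S'$ such that
\begin{enumerate}
\item $|S'|\le|S|/5$,
\item $\df(H')\le\df(H)+s^{0.82}$, and
\item $\val(H')\ge\val(H)-|S|/5-4\gamma|Q(H)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $(H,S)$ is tidy. Let $n\coloneqq|Q(H)|$.

\medskip\noindent\emph{Step 1: Selecting colors.}
For distinct $q,q'\in Q(H)$ in a cluster $Z$, let $N(q,q')$ be the set of their common neighbors outside $S$. This set lies in $Z$, and its vertices have distinct colors. A \emph{batch} of $Z$ is a set of size at least $s^{0.6}$ of the form
\[
 N(q_0,q_0')\setminus\bigcup_{i=1}^{j}N(q_i,q_i'),\qquad 0\le j\le s^{0.4},
\]
where all $q_i,q_i'$ lie in $Z$. Each cluster has at most $\exp(O(s^{0.4}\log s))$ batches.

Independently declare each color \emph{active} with probability $1/40$, and \emph{passive} otherwise. The vertices of $P(H)$ are active or passive according to their color. Call a cluster \emph{bad} if more than a third of the vertices of one of its batches are active. By Hoeffding's inequality, this happens for a fixed batch with probability at most $\exp(-s^{0.6}/6)$. So each cluster is bad with probability at most $s^{-2}$. Consider the following events:
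\begin{itemize}
\item at least $s/50$ colors are active;
\item at most $|S|/20$ vertices of $S$ are active;
\item at most $n/s$ vertices of $Q(H)$ lie in bad clusters.
\end{itemize}
The first fails with probability $o(1)$. By Markov's inequality, the other two fail with probability at most $1/2$ and $1/s$. Fix an outcome for which all three hold, and delete the bad clusters. This decreases the value by at most $n/s$ and does not increase the defect. Let $H_0$ be the remaining graph, with sides $P$ and $Q$.

\medskip\noindent\emph{Step 2: Joining vertices of the same color.}
We maintain a set $M\subseteq P\setminus S$ of \emph{marked} vertices and a set $U$ of \emph{used} vertices. Each used vertex is passive or lies in $Q$. The active vertices of $S\cup M$ are called \emph{terminals}, and $T$ denotes the set of terminals. We also maintain a partition of $T\cup U$ into \emph{blocks}. Each block is connected in $H_0$ and contains terminals of exactly one color.

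Initially $M=U=\emptyset$, and each terminal is a block. We apply the following rules for as long as possible.
\begin{description}
\item[Merge.] Suppose $q,q'\in Q\setminus U$ have a common passive neighbor $p\notin U$. Suppose also that $q$ and $q'$ are adjacent to terminals of the same color that lie in different blocks. (This forces $q\ne q'$.) Add $q,p,q'$ to $U$, and replace the two blocks by their union with $\{q,p,q'\}$.
\item[Mark.] Suppose $q,q'\in Q$ are distinct vertices of one cluster, the set $N(q,q')\setminus M$ has size at least $s^{0.6}$, and all its passive vertices are used. Add this set to $M$. Each new terminal becomes a block.
\end{description}
Each rule increases $|U|+|M|$, so the process stops. From now on, $M$, $U$, $T$ and the blocks refer to its final state.

A cluster has at most $2x\le s$ vertices in $P$, so Mark is applied to it at most $s^{0.4}$ times. Hence each set added to $M$ is a batch, and at most a third of $M$ is active. Let $\mu$ be the number of applications of Merge. Then $|U\cap P|=\mu$ and $|U\cap Q|=2\mu$. Each application decreases the number of blocks, so $\mu\le|T|$. All passive marked vertices are used, and therefore
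\[
 |T|\le|S|/20+\mu/2\le|S|/20+|T|/2.
\]
So $\mu\le|T|\le|S|/10$. Setting $S'\coloneqq T\cup(U\cap P)$, we obtain
\begin{equation}\label{eq:small}
 |S'|\le|S|/5\qquad\text{and}\qquad|U\cap Q|\le|S|/5.
\end{equation}

Call an active vertex \emph{free} if it is not a terminal. Free vertices lie outside $S\cup M$. Each vertex of $P\setminus S'$ is either free, or passive and unused. Let $L$ be the graph on $Q\setminus U$ in which two distinct vertices are adjacent if they have a common passive unused neighbor. Since neither rule applies, we have the following two properties.
\begin{enumerate}[label=(\Alph*)]
\item\label{it:A} If $qq'\in E(L)$, and $q$ and $q'$ are adjacent to terminals of the same color, then these terminals lie in the same block.
\item\label{it:B} If $q,q'\in Q\setminus U$ are distinct vertices of one cluster and $qq'\notin E(L)$, then they have fewer than $s^{0.6}$ common free neighbors in $H_0$.
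\end{enumerate}
For \ref{it:B}, note that all passive vertices of $N(q,q')$ are used, so $|N(q,q')\setminus M|<s^{0.6}$.

\medskip\noindent\emph{Step 3: Splitting the clusters into pieces.}
We now delete some edges and discard some vertices of $Q$. The graph $L$ stays fixed while we do so.

Consider a cluster $Z$ with $m$ vertices in $Q$. Start with $W\coloneqq(Q\cap V(Z))\setminus U$. For a free vertex $p$ of $Z$, let $N_W(p)$ be the set of vertices of $W$ joined to $p$ by an edge that has not been deleted. While $W\ne\emptyset$, apply the first applicable rule below.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} Suppose $p$ is free, $q\in N_W(p)$, and at least half of the vertices of $N_W(p)$ are neither equal to $q$ nor adjacent to $q$ in $L$. Delete the edge $pq$.
\item\label{it:b} Suppose $q\in W$ has lost more than $s^{0.82}$ edges by Rule~\ref{it:a}. Discard $q$ and remove it from $W$.
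\item\label{it:c} Pick a vertex of $W$, and let $B_r$ be the ball of radius $r$ around it in $L[W]$. Take the least $r\ge0$ with $|B_{r+2}|\le(1+\gamma)|B_r|$. Declare $B_r$ a \emph{piece}, discard $B_{r+2}\setminus B_r$, and remove $B_{r+2}$ from $W$.
\end{enumerate}
By \eqref{eq:growth} and $|W|\le s$, we have $r\le R/2$ in Rule~\ref{it:c}. So each piece has at most $x$ vertices and induces a connected subgraph of $L$ of diameter at most $R$. Each vertex of a piece has lost at most $s^{0.82}$ edges.

Moreover, each free vertex $p$ remains adjacent to at most one piece. Indeed, when Rule~\ref{it:c} is applied, Rule~\ref{it:a} is not applicable. So the closed $L$-neighborhood of each vertex of $N_W(p)$ contains more than half of $N_W(p)$. Any two vertices of $N_W(p)$ therefore have distance at most $2$ in $L[W]$. If $N_W(p)$ meets $B_r$, it is contained in $B_{r+2}$, and $p$ is adjacent to no later piece.

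Next we count the discarded vertices. Let $k_p$ be the number of edges deleted at $p$. The set $N_W(p)$ only shrinks, so it has size at least $i$ just before the $i$-th last of these edges is deleted. If this edge is $pq$, then $p$ has at least $i/2$ neighbors $q'\in Q\setminus U$ in $H_0$ with $q'\ne q$ and $qq'\notin E(L)$. Summing over $i$, we find at least $k_p^2/4$ such ordered pairs $(q,q')$. Property~\ref{it:B} now gives $\sum_pk_p^2\le4m^2s^{0.6}$. As $Z$ has at most $2m$ free vertices and $8m\le s$, the Cauchy--Schwarz inequality yields
\[
 \sum_pk_p\le\sqrt{2m\cdot4m^2s^{0.6}}\le ms^{0.8}.
\]
So Rule~\ref{it:b} discards at most $ms^{-0.02}\le\gamma m$ vertices. Rule~\ref{it:c} also discards at most $\gamma m$ vertices, since the pieces are disjoint.

Carry this out in every cluster. Remove from $H_0$ the deleted edges, the discarded vertices and $U\cap Q$. Then remove every piece $Y$ that has more than $2|Y|$ free neighbors, together with these neighbors. This last operation does not decrease the value and does not affect any other piece. Let $H_1$ be the resulting graph. The remaining pieces partition $Q(H_1)$, and by \eqref{eq:small},
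\begin{equation}\label{eq:H1}
 \df(H_1)\le\df(H)+s^{0.82}\le2s^{0.85},\qquad
 \val(H_1)\ge\val(H)-|S|/5-n/s-2\gamma n.
\end{equation}

\medskip\noindent\emph{Step 4: Balls of pieces are small.}
Let $L^*$ be the graph on the pieces of $H_1$ in which two pieces are adjacent if $L$ has an edge between them. The \emph{weight} of a set of pieces is the size of their union. We claim that every ball of radius at most $R$ in $L^*$ has weight at most $x$.

Suppose not. Starting from the central piece of such a ball, collect pieces in order of their distance from it until the weight exceeds $x$. Their union $Y$ satisfies $x<|Y|\le2x$, and it has at most $4x$ free neighbors in $H_1$. Fix a vertex $q_0$ of the central piece. Each $q\in Y$ is joined to $q_0$ by a path in $L[Y]$ with at most $(R+1)^2$ vertices.

Let $I$ be the set of active colors that occur on an $H_1$-neighbor of $q_0$ but on no free $H_1$-neighbor of $Y$. Then
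\[
 |I|\ge s/50-4x-2s^{0.85}\ge x.
\]
Every $H_1$-neighbor of $Y$ with a color in $I$ is a terminal. For $a\in I$, let $X_a$ be the block containing the neighbor of $q_0$ of color $a$.

Let $q\in Y$, and take a path from $q_0$ to $q$ as above. By \eqref{eq:H1}, for all but at most $2s^{0.85}(R+1)^2\le x^{0.9}$ colors $a\in I$, every vertex of this path has an $H_1$-neighbor of color $a$. For each such color, applying \ref{it:A} along the path shows that $q$ has a neighbor in $X_a$. The blocks $X_a$ are connected in $H_0$, pairwise disjoint, and disjoint from $Y$. Contracting $x$ of them and keeping $x$ vertices of $Y$, we obtain a graph as in Lemma~\ref{la:almost}. So $H$ has a $K_h$ minor, a contradiction.

\medskip\noindent\emph{Step 5: The new cutset.}
While pieces remain, pick one and consider the balls around it in the remaining part of $L^*$. Take the least $r\ge0$ such that the ball of radius $r+1$ has at most $1+\gamma$ times the weight of the ball of radius $r$. By Step~4 and \eqref{eq:growth}, we have $r\le R$. Declare the ball of radius $r$ a \emph{group}, discard the pieces at distance $r+1$, and remove the ball of radius $r+1$ from $L^*$.

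Each group has weight at most $x$, no edge of $L$ joins different groups, and the discarded pieces have total weight at most $\gamma n$. Let $H'$ be obtained from $H_1$ by deleting the discarded pieces. The only vertices of $P$ that we have removed are free, so $S'\subseteq P(H')$.

Suppose two vertices of $Q(H')$ have a common neighbor $p\notin S'$ in $H'$. If $p$ is free, they lie in the same piece. Otherwise $p$ is passive and unused, and they are adjacent in $L$. In both cases they lie in the same group. So $S'$ is a cutset of $H'$. The three required inequalities follow from \eqref{eq:small}, \eqref{eq:H1} and $1/s\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Suppose $H$ has no $K_h$ minor, and let $n\coloneqq|Q(H)|$. Then $\val(H)\ge n/2$, and $P(H)$ is a cutset of size at most $n$. Starting from this cutset, apply Lemma~\ref{la:shrink} $J\coloneqq\lceil3\log_5s\rceil$ times. This is possible because $Js^{0.82}\le s^{0.85}$. We obtain a subgraph $H'$ with $\df(H')\le s^{0.85}$ and a cutset $S'$ with $|S'|\le n/s^3$, such that
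\[
 \val(H')\ge\frac n2-\sum_{j\ge1}\frac{n}{5^j}-4J\gamma n\ge\frac n5.
\]
We may assume that $(H',S')$ is tidy. Then $|Q(H')|\ge n/5>0$, and each vertex of $Q(H')$ has at least $s-s^{0.85}-2x\ge s/2$ neighbors in $S'$.

We build a minor of $H'$ on the vertex set $S'$, starting with no edges. For each $q\in Q(H')$ in turn, choose two neighbors of $q$ in $S'$ that are not yet adjacent, and use $q$ to join them. If this is ever impossible, the minor contains a clique on at least $s/2$ vertices. Otherwise it ends up with at least $n/5\ge s^3|S'|/5$ edges, and it has a $K_s$ minor by Theorem~\ref{thm:kt}. Both cases contradict our assumption.
\end{proof}

\subsection{Indistinguishable Graphs}

Combining the two steps shows that oddomorphisms preserve the Hadwiger number up to a constant factor.

\begin{theorem}\label{thm:oddo}
There is a constant $C\ge1$ such that $\had(G)\le C\cdot\had(F)$ whenever $F$ has a weak oddomorphism to $G$.
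\end{theorem}

\begin{proof}
Let $t\coloneqq\had(G)$ and $s\coloneqq\lfloor t/2\rfloor$. If $G$ is non-empty, then so is $F$, and $\had(F)\ge1$. So bounded values of $t$ are covered by the choice of $C$, and we may assume that $t$ is large.

As $K_{s,s}$ is a minor of $G$, some minor of $F$ has an oddomorphism to $K_{s,s}$ by Lemma~\ref{la:minors}. Apply Lemma~\ref{la:rado}, and color each $p\in P$ by $\psi(p)$. This gives a minor of $F$ that is an $s$-system of defect $0$ with $|Q|\ge|P|\ge1$. By Theorem~\ref{thm:system}, $\had(F)\ge\lfloor t/15000\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\cl(\CM_k)$ and $t\coloneqq\had(G)$. We may assume $t\ge2$. By Lemma~\ref{la:closure}, some graph in $\CM_k$ has an oddomorphism to $K_t$. So $t\le Ck$ by Theorem~\ref{thm:oddo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domatic}]
We may assume that $d$ is large. Let $s\coloneqq\lfloor d/2\rfloor$. Let $P$ be the union of the $s$ smallest of the given dominating sets, each with its own color, and let $Q$ be the union of the others. Then $|Q|\ge|P|\ge1$. Keep one edge from each $q\in Q$ to each color class, and apply Theorem~\ref{thm:system}. In a lift of $K_d$, the $d$ fibers are disjoint dominating sets.
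\end{proof}

\section{Graph Isomorphism and Subgraph Counts}

We close with the two applications. Let $C$ be the constant from Theorem~\ref{thm:oddo}.

\subsection{Graphs with Few Edges}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The upper bound is Lov\'asz's argument. Let $k\coloneqq\lfloor\sqrt{2m}\rfloor+1$, so that $\CM_k$ contains all graphs with at most $m$ edges. Suppose $G\equiv_{\CM_k}H$, where both graphs have at most $m$ edges. By M\"obius inversion, the number $\inj(G,\cdot)$ of injective homomorphisms is a linear combination of homomorphism counts from quotients of $G$. These quotients have at most $m$ edges, so $\inj(G,H)=\inj(G,G)>0$. By symmetry $\inj(H,G)>0$, and thus $G\cong H$.

For the lower bound, let $m$ be large and $t\coloneqq\lfloor\sqrt{m/24}\rfloor$. Replace each vertex of $K_t$ by a path on $t-1$ vertices, each of which is incident with one of the original edges. The resulting graph $G$ is connected, has maximum degree at most $3$, has at most $3t^2/2$ edges, and has a $K_t$ minor.

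Each vertex of $G$ gives rise to at most four vertices in $\CFI(G)$, and likewise in $\twCFI(G)$. So both graphs have at most $24t^2\le m$ edges. They are not isomorphic, by Theorem~\ref{thm:cfi} with $F=G$. By Theorems~\ref{thm:cfi} and~\ref{thm:oddo}, they are equivalent over $\CM_k$ for every $k<t/C$. Hence $\kappa(m)\ge t/C$.
\end{proof}

\subsection{Subgraph Counts}

Let $\sub(F,G)$ be the number of subgraphs of $G$ that are isomorphic to $F$. Let $\spasm(F)$ contain one graph from each isomorphism class of homomorphic images of $F$, where the homomorphisms are surjective on vertices and on edges. By \cite{CDM}, the function $\sub(F,\cdot)$ is a linear combination of the functions $\hom(L,\cdot)$, $L\in\spasm(F)$, in which every coefficient is non-zero. As in \cite{Neuen}, we combine this with a lemma of Seppelt.

\begin{lemma}[{\cite{Seppelt}; see \cite[Section~5]{Neuen}}]\label{la:seppelt}
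Let $\CF$ be homomorphism-distinguishing closed, and let $\CL$ be a finite set of pairwise non-isomorphic graphs. If a linear combination of the functions $\hom(L,\cdot)$, $L\in\CL$, with non-zero real coefficients is invariant under $\equiv_\CF$, then $\CL\subseteq\CF$.
\end{lemma}

\begin{theorem}\label{thm:sub}
Let $F$ be a graph, let $k\ge1$, and let $t\coloneqq\max\{\had(L)\mid L\in\spasm(F)\}$. Then $\sub(F,\cdot)$ is invariant under $\equiv_{\CM_k}$ if $k\ge t$, and it is not invariant if $k<t/C$.
\end{theorem}

\begin{proof}
If $k\ge t$, then $\spasm(F)\subseteq\CM_k$, and invariance follows from the linear combination above. Conversely, suppose $\sub(F,\cdot)$ is invariant under $\equiv_{\CM_k}$. The class $\cl(\CM_k)$ defines the same equivalence relation as $\CM_k$, so it is homomorphism-distinguishing closed. By Lemma~\ref{la:seppelt}, it contains $\spasm(F)$. Hence $t\le Ck$ by Theorem~\ref{thm:main}.
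\end{proof}

\end{document}
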